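\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\cB}{\mathcal{B}}

\title{Shuffle groups with an arbitrary transitive pile group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cut a deck of $kn$ cards into $k$ equal piles, rearrange the piles by an element of a group $P\le\Sym(k)$, and interleave them perfectly. These operations generate a group $\Sh(P,n)$. It was classified by Xia, Zhang, Zhang and Zhu for $P=\Sym(k)$, and by Marsh for every $P$ containing the cycle $(0\,1\,\cdots\,k-1)$. We determine $\Sh(P,n)$ for \emph{every} transitive group $P$, provided that $n$ exceeds a fixed power of $k$ and that $k$ and $n$ are not powers of a common integer. The group contains $\Alt(kn)$ unless $P$ commutes with the reversal of the piles, and in that case it has index at most $4$ in $C_2\wr\Sym(kn/2)$. We also determine $\Sh(\Alt(k),n)$ for all even $k\ge4$ and all $n$, a case left open by Marsh.
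\end{abstract}

\section{Introduction}

A dealer with $k\ge2$ hands cuts a deck of $N=kn$ cards into $k$ piles of size $n$, puts the piles in some order, and collects one card from each pile in turn. Write $[m]=\{0,1,\ldots,m-1\}$, and number the positions in the deck by $[N]$. The standard shuffle $\sigma$, and the permutation $\rho_\tau$ that rearranges the piles by $\tau\in\Sym([k])$, are given by
\[
(i+jn)^\sigma=ki+j,\qquad (i+jn)^{\rho_\tau}=i+j^\tau n\qquad(i\in[n],\ j\in[k]).
\]
If the permitted rearrangements form a group $P\le\Sym([k])$, the dealer generates
\[
\Sh(P,n)=\langle\sigma,\rho_\tau\mid\tau\in P\rangle .
\]
This group depends on $P$ itself, and not only on its conjugacy class in $\Sym([k])$.

\smallskip
Diaconis, Graham and Kantor \cite{DGK} solved the case $k=2$ in 1983. For $G_{k,kn}=\Sh(\Sym([k]),n)$ with $k\ge3$, the work of \cite{MM,CHMW} led to the conjecture that $G_{k,kn}\ge\Alt([N])$ unless $n$ is a power of $k$, or $k=4$ and $n$ is a power of $2$. Zhang \cite{Z} supplied the final case by showing that $G_{3,3n}$ is $2$-transitive when $n$ is a multiple but not a power of $3$. The whole proof appears in \cite{XZZZ}.

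General pile groups were introduced by Amarra, Morgan and Praeger \cite{AMP}. Among other things, they proved that $\Sh(P,n)$ is primitive when $P$ is primitive and not regular, and they treated regular elementary abelian $2$-groups $P$. In 2026 Marsh \cite{Marsh} classified $\Sh(P,n)$ for all $n$ whenever $P$ contains the particular cycle $(0\,1\,\cdots\,k-1)$. The arguments in \cite{XZZZ,Marsh} start from an explicit element with many fixed points. No such element is evident for a general transitive group $P$, which may be regular and may be labelled arbitrarily.

\smallskip
Our aim is to assume nothing about $P$ beyond transitivity. There is one visible obstruction. Call $P$ \emph{centrally symmetric} if it commutes with $a\mapsto k-1-a$. If such a $P$ is transitive, then $k$ is even and $\Sh(P,n)$ lies in the centraliser $W\cong C_2\wr\Sym(N/2)$ of the reversal $R\colon x\mapsto N-1-x$. The derived subgroup $W'=C_2^{N/2-1}\rtimes\Alt(N/2)$ has index $4$ in $W$. Our main theorem says that, for long decks, this is the only obstruction outside the case of common powers.

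\begin{theorem}\label{main}
Let $k\ge2$ and let $P\le\Sym([k])$ be transitive. Suppose that either $k\nmid n$ and $n\ge k^{27}$, or $n\ge k^{6000}$ and $k,n$ are not powers of a common integer.
\begin{enumerate}
\item If $P$ is not centrally symmetric, then $\Sh(P,n)\ge\Alt([kn])$.
\item If $P$ is centrally symmetric, then $W'\le\Sh(P,n)\le W$.
\end{enumerate}
\end{theorem}

In both cases the group is then determined by the signs of its generators, on the cards and, in the second case, on the pairs $\{x,x^R\}$. In the first case it is the alternating group exactly when $\binom k2\binom n2$ is even and either $n$ is even or $P\le\Alt([k])$; see \cite{MM,AMP}. In particular, in the range of the theorem, $\Sh(P,n)$ is $2$-transitive if and only if $P$ is not centrally symmetric.

The condition on common powers cannot be removed. If $k=\ell^e$, $n=\ell^f$ and $P=\Sym([\ell])^e$ acts digit by digit, then $\Sh(P,n)\le\Sym([\ell])\wr\Sym([e+f])$; see \cite{AMP}. Theorem~\ref{main} will be deduced from the following statement.

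\begin{theorem}\label{residual}
Let $P\le\Sym([k])$ be transitive, and write $N=k^st$ with $k\nmid t$. If
\[
t\ge\max\{k^{27},(\log_2N)^3\},
\]
then both conclusions of Theorem~\ref{main} hold.
\end{theorem}

For the alternating pile group we need no lower bound on $n$. The groups $\Sh(\Alt([k]),n)$ are the subject of \cite[Conjecture 5.2]{XZZZ}. Marsh settled odd $k$ and left even $k$ open. If $n=k^e$, the group is $\Alt([k])\wr C_{e+1}$ by \cite{AMP}, so the next theorem completes the classification.

\begin{theorem}\label{alt}
Let $k\ge4$ be even, and suppose that $n$ is not a power of $k$. If $k=4$ and $4n=2^m$, then $\Sh(\Alt([k]),n)=\AGL(m,2)$. Otherwise $\Sh(\Alt([k]),n)\ge\Alt([kn])$.
\end{theorem}

The exponents in Theorem~\ref{main} have not been optimised. Some restriction is needed, because of the exceptional groups on $12$ and $24$ cards in \cite{DGK,AMP}. Our method needs $n$ to be large compared with $k$, and it leaves the following question open.

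\begin{question}
Apart from finitely many pairs $(k,n)$, do the conclusions of Theorem~\ref{main} hold for all transitive $P$ whenever $k,n\ge2$ are not powers of a common integer?
\end{question}

Section 2 sets up the notation. Theorems \ref{residual}, \ref{main} and \ref{alt} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries}

Permutations act on the right, and $\gamma^\sigma=\sigma^{-1}\gamma\sigma$. In Sections 2--4, $P$ is transitive, $G=\Sh(P,n)$, and $N=k^st$ with $s\ge1$ and $k\nmid t$. The splitting of a position into base-$k$ digits and a residue modulo $t$, and the use of conjugates of $\rho_\tau$ to change one digit, are taken from \cite{Z,XZZZ}.

For a divisor $v$ of $N$, let $\sigma_v$ be the standard shuffle with $v$ piles, so that $(i+jN/v)^{\sigma_v}=vi+j$ for $i\in[N/v]$ and $j\in[v]$. It fixes $0$ and $N-1$, and it is multiplication by $v$ modulo $N-1$. If $kv\mid N$, define $\delta_{v,\tau}$ by
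\[
(kvq+va+b)^{\delta_{v,\tau}}=kvq+va^\tau+b\qquad(a\in[k],\ b\in[v]),
\]
and put $D_v=\{\delta_{v,\tau}\mid\tau\in P\}$ and $\lambda_\tau=\delta_{1,\tau}$. Then $\delta_{v,\tau}=\sigma_v^{-1}\lambda_\tau\sigma_v$. Since $\rho_\tau=\delta_{n,\tau}$ and $\sigma_n=\sigma^{-1}$, we have $\lambda_\tau=\rho_\tau^\sigma$ and $G=\langle\sigma,D_1\rangle$. The reversal $R$ commutes with $\sigma$, and it centralises $D_1$ exactly when $P$ is centrally symmetric.

Call $v$ \emph{admissible} if $kv\mid N$ and $v\equiv k^i\pmod{N-1}$ for some integer $i$. In that case $\sigma_v\in\langle\sigma\rangle$ and $D_v\le G$. As $t\equiv k^{-s}\pmod{N-1}$, the numbers $t,kt,\ldots,k^{s-1}t$ are admissible. Hence $G$ contains
\[
E=D_t\times D_{kt}\times\cdots\times D_{k^{s-1}t},
\]
whose orbits are the residue classes modulo $t$.

\begin{lem}\label{walk}
Suppose that $kv\mid N$ and $k\nmid v$. The orbits of $\langle D_1,D_v\rangle$ are the intervals $[kvq,kv(q+1))$. A point with remainder $X$ modulo $v$ can be sent to the first point of its interval by a product of elements of $D_1\cup D_v$ with $X$ factors from $D_1$, and to the last point by such a product with $v-1-X$ factors from $D_1$.
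\end{lem}

\begin{proof}
The intervals are clearly invariant. Using $D_v$, we can send the point to either of $kvq+X$ and $kvq+v+X$, and these are incongruent modulo $k$. If $X>0$, choose one that is not $0$ modulo $k$ and subtract $1$ by an element of $D_1$. Repeat until $X=0$, and then use $D_v$ to reach $kvq$. The last point is reached in the same way, by choosing a point that is not $-1$ modulo $k$ and adding $1$.
\end{proof}

Taking $v=t$ and using $E$, we see that $G$ is transitive.

\smallskip
If $x\in[N]$ has remainder $X$ modulo $t$, its \emph{depth} is $d(x)=\min\{X,t-1-X\}$. Write $x\approx y$ if $\lfloor x/t\rfloor=\lfloor y/t\rfloor$ and $x\equiv y\pmod{k^2}$. A permutation $\gamma$ is \emph{$r$-local} if the following two conditions hold.
\begin{enumerate}
\item[(a)] For each $x$ there is an integer $e$ with $|e|\le r$ and $x^\gamma\equiv x+e\pmod t$.
\item[(b)] If $x\approx y$ and $d(x),d(y)\ge r$, then $x^\gamma\approx y^\gamma$ and $y^\gamma-x^\gamma=y-x$.
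\end{enumerate}
By (a), an $r$-local permutation changes depths by at most $r$. Hence the product of an $r$-local and an $r'$-local permutation is $(r+r')$-local.

\begin{lem}\label{local}
Suppose that $t>k^2$. The elements of $E$ are $0$-local, those of $D_1$ are $(k-1)$-local, and those of $D_1^\sigma$ are $k^2$-local. The elements of $D_t^\sigma$ are $k$-local.
\end{lem}

\begin{proof}
The first two claims follow from the definitions. The last follows from them, because $D_t^\sigma=D_{kt}$ if $s\ge2$ and $D_t^\sigma=D_1$ if $s=1$.

Let $\mu=\lambda_\tau^\sigma$ and $x=kb+c$ with $c\in[k]$. Then $x^{\sigma^{-1}}=b+cn$, and $\lambda_\tau$ adds to this an integer $e$ with $|e|<k$ that depends only on $x$ modulo $k^2$. Thus $x^\mu\equiv x+ke\pmod{N-1}$, and so $x^\mu-x-ke\in\{0,\pm(N-1)\}$. This gives (a), as $t\mid N$. If $d(x)\ge k^2$, then $0<x+ke<N-1$ and $x^\mu=x+ke$, which gives (b).
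\end{proof}

The classification of finite simple groups enters the proof of Theorem~\ref{main} only through the next result.

\begin{theorem}[Mar\'oti {\cite[Theorem 1.1]{Maroti}}]\label{maroti}
Let $H$ be a primitive group of degree $M>24$ with $|H|\ge M^{1+\log_2M}$. Then $\Alt(m)^r\le H\le\Sym(m)\wr\Sym(r)$, acting in product action on the $r$-tuples of $\ell$-subsets of an $m$-set, for some $r\ge1$ and $1\le\ell\le m/2$.
\end{theorem}

\section{Proof of Theorem \ref{residual}}

In this section $t\ge\max\{k^{27},(\log_2N)^3\}$ and $L=\lfloor t/k^2\rfloor-1$. We first construct an element that acts as $x\mapsto x+1$ near the top of the deck. It satisfies some short relations there, and we show that these relations must fail elsewhere in every nontrivial quotient action. The first failure controls both the order of $G$ and its blocks.

Let $t_0\in\{1,\ldots,k-1\}$ be the remainder of $t$ modulo $k$. Choose $\tau_1,\tau_2,\tau_3\in P$ sending $0$ to $k-t_0$, $1$ and $t_0$, respectively, and set
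\[
g=\lambda_{\tau_1}\,\delta_{t,\tau_2}\,\lambda_{\tau_3}\,\delta_{t,\tau_2}^{-1},\qquad h=g^k,\qquad f=\sigma g\sigma^{-1}.
\]
Similar words occur in \cite[Section 3]{Z}, and $g$ plays a role like that of Marsh's commutator \cite[Section 3]{Marsh}. If $0\le x<\lfloor t/k\rfloor$, then $kx+k<t$, and the four factors of $g$ act as
\[
kx\mapsto kx+k-t_0\mapsto kx+k-t_0+t\mapsto kx+k+t\mapsto kx+k.
\]
Therefore
\begin{equation}\label{shift}
(kx)^g=kx+k\quad\text{and}\quad x^f=x+1\qquad\text{for }0\le x<\lfloor t/k\rfloor .
\end{equation}

\begin{lem}\label{failure}
Let $\cB$ be a $G$-invariant partition of $[N]$ with more than one block. There are a block $B\in\cB$ and an element $u$, equal to $g^\sigma h^{-1}$ or to $h\mu h^{-1}\mu^{-1}$ for some $\mu\in D_1^\sigma$, such that $u$ moves $B$, while $u_i:=h^{-i}uh^i$ fixes $B$ for $1\le i\le L$.
\end{lem}

\begin{proof}
Let $B(x)$ be the block containing $x$, and put $b_j=B(0)^{f^j}$ for all $j\ge0$. By \eqref{shift}, $b_j=B(j)$ for $j\le\lfloor t/k\rfloor$. Set
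\[
w_*=gf^{-k},\qquad w_\tau=f^k\lambda_\tau f^{-k}\lambda_\tau^{-1}\quad(\tau\in P),
\]
and consider the statement
\[
(S_j):\quad w_*\text{ fixes }b_{kj},\text{ and }w_\tau\text{ fixes }b_{kj+a}\text{ for all }\tau\in P\text{ and }a\in[k].
\]
If $j<L$, then $k(j+2)\le\lfloor t/k\rfloor$, so $(S_j)$ follows from \eqref{shift}.

Suppose that $(S_j)$ holds for every $j\ge0$. Induction on $j$ gives $B(0)^{g^j}=b_{kj}$ and $b_{kj+a}^{\lambda_\tau}=b_{kj+a^\tau}$. Since $f^j\sigma=\sigma g^j$ and $\sigma$ fixes $0$, the first identity says that
\[
b_j^\sigma=b_{kj}\qquad\text{for all }j\ge0 .
\]
It follows by induction that $b_x=B(x)$ for all $x\in[N]$. Indeed, write $x=kj+a>0$ with $a\in[k]$, and choose $\tau\in P$ with $0^\tau=a$. Then $j<x$ and $j<n$, so
\[
b_x=b_j^{\sigma\lambda_\tau}=B(j^{\sigma\lambda_\tau})=B(x).
\]
Hence $f$ permutes $\cB$ in a single cycle, and the sequence $(b_j)$ has least period $|\cB|$. This number divides $N$, because $G$ is transitive. However,
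\[
b_N=b_n^\sigma=B(n^\sigma)=B(1)=b_1,
\]
so it also divides $N-1$. This contradicts $|\cB|>1$.

Let $j\ge L$ be least such that $(S_j)$ fails. Then some $w\in\{w_*\}\cup\{w_\tau\mid\tau\in P\}$ moves some $b_{kj+a}$ and fixes $b_{k(j-i)+a}$ for $1\le i\le L$, where $a=0$ if $w=w_*$. As $(f^k)^\sigma=h$, we may take $u=w^\sigma$ and $B=b_{kj+a}^\sigma$.
\end{proof}

\begin{lem}\label{twins}
Let $\cB$ be a $G$-invariant partition of $[N]$ with more than one block.
\begin{enumerate}
\item The group induced by $G$ on $\cB$ has order at least $2^L$.
\item There are distinct $B,B'\in\cB$ such that, for every $y\in[N]$ with $d(y)\ge k^{11}$, some element of $G$ fixes $y$ and maps $B$ to $B'$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $B$ and $u$ from Lemma~\ref{failure}. For $1\le i\le L$, the element $u_i$ fixes $B,B^h,\ldots,B^{h^{i-1}}$ and moves $B^{h^i}$. This gives a strictly decreasing chain of $L$ successive stabilisers, and proves the first part.

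For the second part let $B'=B^u$ and $r=2k^8$. By Lemma~\ref{local}, $h^{\pm1}$ is $2k^2$-local and $(g^\sigma)^{\pm1}$ is $3k^2$-local, so $u^{\pm1}$ is $6k^2$-local. Also $h^i$ is $r$-local for $|i|\le k^6$. Let $d(y)\ge k^{11}$ and put $x=y^{u^{-1}}$. Both $x$ and $y$ have depth at least $3r$.

The element $h$ preserves each interval $[ktq,kt(q+1))$, and such an interval contains $k^3$ classes of $\approx$. Hence there are $0\le i<j\le k^6$ with $x^{h^i}\approx x^{h^j}$ and $y^{h^i}\approx y^{h^j}$. These four points have depth at least $r$. Applying $h^{-i}$ and putting $p=j-i$, we obtain $x\approx x^{h^p}$ and $y\approx y^{h^p}$. Thus
\[
x^{h^p}=x+\alpha,\qquad y^{h^p}=y+\beta,
\]
where $\alpha$ and $\beta$ are multiples of $k^2$ with $|\alpha|,|\beta|\le r$. For every multiple $e$ of $k^2$ with $|e|\le2r$, condition (b) now gives
\[
(x+e)^{h^p}=x+e+\alpha,\qquad (y+e)^{h^p}=y+e+\beta,\qquad (x+e)^u=y+e.
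\]
Consider
\[
c=u_p\,u_{2p}^{-1}\,u_p=h^{-p}\,u\,h^{-p}\,u^{-1}\,h^p\,u\,h^p .
\]
It fixes $B$, since $2p\le2k^6\le L$. Its seven factors act on $x$ as
\[
x\mapsto x-\alpha\mapsto y-\alpha\mapsto y-\alpha-\beta\mapsto x-\alpha-\beta\mapsto x-\beta\mapsto y-\beta\mapsto y.
\]
So $c^{-1}u$ fixes $y$ and maps $B$ to $B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{residual}]
Put $Z=\{x\mid d(x)<k^{11}\}$ and $Z_1=\{x\mid d(x)<k^{12}\}$. The proof has four steps.

\medskip
\textsf{Step 1.} Every nontrivial block system of $G$ has $\{0,N-1\}$ as a block.

\smallskip
Apply Lemma~\ref{twins}(2) to such a system. An element that fixes a point of $B$ also fixes $B$, so $B\subseteq Z$. By Lemma~\ref{walk}, a point of $B$ can be sent to $0$ or to $N-1$ by a product of elements of $E$ and fewer than $k^{11}$ elements of $D_1$. By Lemma~\ref{local}, this product maps $B$ to a block $C\subseteq Z_1$.

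The block $C$ contains a fixed point of $\sigma$, so $C^\sigma=C$. Since $\sigma^s$ maps $i+jt$ to $k^si+j$ for $i\in[t]$, we get
\[
C=C^{\sigma^s}\subseteq[0,k^{s+12})\cup[N-k^{s+12},N).
\]
Now $\sigma$ multiplies each point below $n$ by $k$. If $C$ contained a point $x$ with $0<x<k^{s+12}$, it would therefore contain a point of $[k^{s+12},k^{s+13})$, which is impossible. As $R$ commutes with $\sigma$, the same argument applies at the other end of the deck. Hence $C=\{0,N-1\}$.

\medskip
\textsf{Step 2.} If $G$ is imprimitive, then $P$ is centrally symmetric and the blocks are the pairs $\{x,x^R\}$.

\smallskip
Let $z$ be the involution that swaps the two points of each block. It centralises $G$, and $0^z=N-1$. Put $x^*=N-1-x^z$. The map $x\mapsto x^*$ fixes $0$ and commutes with $\sigma$. It permutes the intervals $[kq,kq+k)$ and the residue classes modulo $t$, since these are the orbits of $D_1$ and $E$ and are permuted by $R$. In particular it induces a permutation $\pi$ of $[k]$ with $\pi(0)=0$, and $(kb)^*=k\pi(b)$ for $b\in[k]$.

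Let $a,b\in[k]$ and $\tau\in P$ with $0^\tau=a$. Then $(kb+a)^z=(N-1-k\pi(b))^{\lambda_\tau}$. Taking first $b=0$ and then general $b$, we find that
\begin{equation}\label{pi}
\pi(a)=k-1-(k-1)^\tau,\qquad (kb+a)^*=k\pi(b)+\pi(a).
\end{equation}
Let $x=kb+k-1$ with $0\le b\le k-2$. Since $k\nmid t$, the points $x+t$ and $x+t+1$ lie in one $D_1$-orbit, so their images under $*$ differ by less than $k$. This difference is congruent modulo $t$ to
\[
(x+1)^*-x^*=k\bigl(\pi(b+1)-\pi(b)\bigr)-\pi(k-1),
\]
and so equals it, because $t>k^2+k$. As $1\le\pi(k-1)\le k-1$ and $\pi$ is injective, this forces $\pi(b+1)-\pi(b)=1$. Thus $\pi$ is the identity.

By \eqref{pi}, $(k-1)^\tau=k-1-0^\tau$ for all $\tau\in P$. For $a=0^{\tau'}$ with $\tau'\in P$ we obtain $(k-1-a)^\tau=(k-1)^{\tau'\tau}=k-1-a^\tau$. So $P$ is centrally symmetric. Both $R$ and $z$ centralise the transitive group $G$ and send $0$ to $N-1$, whence $z=R$.

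\medskip
Let $\cB$ be the partition into pairs $\{x,x^R\}$ if $P$ is centrally symmetric, and into singletons otherwise. By Steps 1 and 2, the group $H$ induced on $\cB$ is primitive.

\medskip
\textsf{Step 3.} The group $H$ contains $\Alt(\cB)$.

\smallskip
We have $t=t^{1/3}t^{2/3}\ge k^9(\log_2N)^2$, so $L>(1+\log_2N)\log_2N$. By Lemma~\ref{twins}(1), $H$ is as in Theorem~\ref{maroti}. It remains to show that $\ell=r=1$.

Regard an element of $\cB$ as a set of \emph{letters} $(i,a)\in[r]\times[m]$, with $\ell$ letters in each coordinate $i$. The number $\iota(X,Y)$ of letters common to $X$ and $Y$ is $H$-invariant. Take $B,B'$ from Lemma~\ref{twins}(2). For $\gamma\in G$ define
\[
\varphi_\gamma(Y)=\iota(B^\gamma,Y)-\iota(B'^{\,\gamma},Y)\qquad(Y\in\cB).
\]
This is a sum of weights over the letters of $Y$. The weight is $1$ on $B^\gamma\setminus B'^{\,\gamma}$, is $-1$ on $B'^{\,\gamma}\setminus B^\gamma$, and is $0$ elsewhere. By the choice of $B$ and $B'$,
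\begin{equation}\label{support}
\varphi_\gamma(Y)\ne0\quad\text{only if the block $Y$ is contained in }Z^\gamma .
\end{equation}
(The idea of using the points that distinguish a given pair goes back to Babai \cite{Babai}.)

Fix a coordinate $i$ in which $B$ and $B'$ differ, and two letters in this coordinate with $\varphi_1$-weights $1$ and $-1$. The proportion of those $Y$ that contain exactly one of the two is $2\ell(m-\ell)/(m(m-1))\ge\ell/m$. Exchanging the two letters changes $\varphi_1(Y)$ by $2$, so $\varphi_1$ is nonzero on at least half of these $Y$. By \eqref{support}, $\ell/(2m)\le2k^{11}/t<1/10$. Hence $m>5\ell$.

We claim that
\begin{equation}\label{claim}
\text{if $Z^\gamma\cap Z=\emptyset$, then $\ell=1$ and $\gamma$ fixes the coordinate $i$.}
\end{equation}
Indeed, $\varphi_1\varphi_\gamma=0$ by \eqref{support}. Call a letter \emph{neutral} if both of its weights are zero. Each coordinate has at least $m-4\ell>\ell$ neutral letters. Choose a letter $\xi$ in coordinate $i$ with $\varphi_1$-weight $1$, and a letter $\xi'$ in coordinate $i^\gamma$ with $\varphi_\gamma$-weight $1$. Completing $\xi$ to an element of $\cB$ by neutral letters shows that $\xi$ has $\varphi_\gamma$-weight $0$. Likewise $\xi'$ has $\varphi_1$-weight $0$, and in particular $\xi\ne\xi'$. If $\ell\ge2$ or $i^\gamma\ne i$, we can complete $\{\xi,\xi'\}$ by neutral letters to some $Y$, and then $\varphi_1(Y)=\varphi_\gamma(Y)=1$. This contradiction proves \eqref{claim}.

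For each $x$ we have $x^\sigma\equiv kx+j\pmod N$ with $j\in[k]$. Therefore $Z$, $Z^\sigma$ and all the sets $Z^{\lambda_\tau}$ lie in $Z_1$. The sets $Z$ and $Z_1$ are unions of $2k^{12}$ and $2k^{13}$ residue classes modulo $kt$. By Lemma~\ref{walk}, the group $\langle D_1,D_t\rangle$ permutes the $kt$ residue classes transitively. As $\eta$ ranges over this group, the average number of classes in $Z_1^\eta\cap Z$ is $4k^{24}/t<1$. Choose $\eta$ with $Z_1^\eta\cap Z=\emptyset$.

By \eqref{claim}, $\ell=1$, and the coordinate $i$ is fixed by $\eta$, by $\sigma\eta$ and by every $\lambda_\tau\eta$. Hence it is fixed by $G=\langle\sigma,D_1\rangle$. A primitive group in product action is transitive on the coordinates, so $r=1$. This completes Step 3, and proves the theorem when $P$ is not centrally symmetric.

\medskip
\textsf{Step 4.} If $P$ is centrally symmetric, then $G\ge W'$.

\smallskip
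Put $M=N/2$, and regard the kernel $G_0$ of the action on $\cB$ as an $\Alt(M)$-submodule of $\mathbb F_2^M$. Suppose that $G_0$ contains a nonconstant vector. Adding its image under a suitable $3$-cycle gives a vector of weight $2$, so $G_0$ contains the module $A$ of all vectors of even weight. The group $G/A\le W/A\cong C_2\times\Sym(M)$ then has derived subgroup $\Alt(M)$, and $G\ge W'$.

Otherwise $G_0\le\langle R\rangle$. The last term $J$ of the derived series of $G$ is then $\Alt(M)$ or its nonsplit double cover. In the double cover, products of two disjoint transpositions lift to elements of order $4$, so the preimage of $\Alt(M-1)$ is again nonsplit. In either case the stabiliser in $J$ of a pair is perfect, and so it fixes both points of that pair. Hence the normal subgroup $J$ has two orbits of size $M$. They form a block system, contrary to Step 1.
\end{proof}

\section{Proof of Theorem \ref{main}}

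When $t$ is small, we view the same deck as being cut into more piles. This device resembles the cascading shuffle groups of \cite{AMP}. It works here because Theorem~\ref{residual} allows any transitive pile group.

\begin{lem}\label{change}
Let $K=kv$, where $v$ is admissible and $k\nmid v$. Write $N=K^{s'}t'$ with $K\nmid t'$. If $t'\ge\max\{K^{27},(\log_2N)^3\}$, then both conclusions of Theorem~\ref{main} hold for $G$.
\end{lem}

\begin{proof}
The group $\langle D_1,D_v\rangle$ acts by $Kq+a\mapsto Kq+a^\theta$, where $\theta$ runs over a group $Q\le\Sym([K])$. By Lemma~\ref{walk}, $Q$ is transitive. These maps and $\sigma_K$ generate $\Sh(Q,N/K)$, and $\sigma_K\in\langle\sigma\rangle$. So $\Sh(Q,N/K)\le G$. Moreover, $Q$ is centrally symmetric exactly when $R$ centralises $D_1$ and $D_v$, that is, exactly when $P$ is centrally symmetric. Now apply Theorem~\ref{residual} to $Q$.
\end{proof}

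\begin{proof}[Proof of Theorem \ref{main}]
If $k\nmid n$ and $n\ge k^{27}$, then $t=n\ge2^{27}$ and $(\log_2N)^3\le(\frac{28}{27}\log_2n)^3\le n$. So Theorem~\ref{residual} applies.

Now let $q=\log_kN\ge6000$, and suppose that $k$ and $n$ are not powers of a common integer. Put $\omega=3+3\log_2q$. Then $k^\omega\ge\max\{k^{27},(\log_2N)^3\}$, so we may assume that $t<k^\omega$. With $\kappa=\log_k(kt)$, we have $s=q-\kappa+1$ and
\[
\kappa+6<\omega+7\le q/108 .
\]
It is therefore enough to find $K$ of the form in Lemma~\ref{change} with
\begin{equation}\label{goal}
\log_kK\le\kappa+6\qquad\text{and}\qquad\log_kt'=q-s'\log_kK\ge q/4 .
\end{equation}
For a prime $p\mid N$, let $\nu_p$ be the $p$-adic valuation and put $\beta_p=\nu_p(t)/\nu_p(k)$, with $\beta_p=\infty$ if $p\nmid k$. Let $\beta_+$ and $\beta_-$ be the largest and smallest of these numbers. If they were equal, $n$ would be a rational power of $k$. So $\beta_+>\beta_-$.

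\medskip
\textsf{Case 1.} $\beta_+\ge2\kappa-1$.

\smallskip
Take $K=kt$. A prime with $\beta_p=\beta_+$ gives
\[
s'\le\frac{\nu_p(N)}{\nu_p(K)}=1+\frac{s-1}{1+\beta_+}\le1+\frac q{2\kappa}.
\]
Hence $q-s'\kappa\ge q/2-\kappa\ge q/4$, and \eqref{goal} holds.

\medskip
\textsf{Case 2.} $\beta_+<2\kappa-1$.

\smallskip
Every prime divisor of $N$ now divides $k$, and $\log_kt$ is a weighted mean of the $\beta_p$. Choose $j$ with $|j|=\lceil7/(\beta_+-\beta_-)\rceil$, positive if $\log_kt\le(\beta_++\beta_-)/2$ and negative otherwise. Then $\Delta=|j|(\beta_+-\beta_-)$ satisfies $7\le\Delta<7+2\kappa$. Choose an integer $i$ such that the least of the numbers $\kappa_p=i+j\beta_p$ is some $c\in[1,2)$. The largest of them is $c+\Delta$. By the choice of sign, $i+j\log_kt\le c+\Delta/2$.

Take $K=k^it^j$, so that $\nu_p(K)=\kappa_p\nu_p(k)$. Since $1\le c<2$ and $c+\Delta<9+2\kappa\le s$, the number $K$ is an integer with $k\mid K$, $k^2\nmid K$ and $K\mid N$. Also $K/k\equiv k^{i-1-sj}\pmod{N-1}$. Thus $K$ has the required form, and $\log_kK<2+\Delta/2<\kappa+6$. A prime with $\kappa_p=c+\Delta$ gives $s'\le(s+\beta_p)/\kappa_p\le(q+2\kappa)/(1+\Delta)$. Hence
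\[
s'\log_kK\le(q+2\kappa)\,\frac{2+\Delta/2}{1+\Delta}\le\frac{11}{16}(q+2\kappa)\le\frac{3q}4 ,
\]
and \eqref{goal} holds again.
\end{proof}

\section{Proof of Theorem \ref{alt}}

\begin{proof}[Proof of Theorem \ref{alt}]
Let $G=\Sh(\Alt([k]),n)$. Any $k-2$ cards lie in at most $k-2$ piles, and $\Alt([k])$ is $(k-2)$-transitive. So on these cards each $\rho_\tau$ agrees with some $\rho_{\tau'}$ with $\tau'$ even. It follows that $G$ and $G_{k,kn}$ have the same orbits on $(k-2)$-tuples. In Cases 1 and 2 below, $G_{k,kn}\ge\Alt([N])$ by \cite[Theorem 1.5]{XZZZ}, and therefore $G$ is $(k-2)$-transitive.

\medskip
\textsf{Case 1.} $k\ge6$.

\smallskip
A $4$-transitive group of even degree that does not contain the alternating group is $M_{12}$ or $M_{24}$; see \cite[Theorem 4.11]{Cameron}. Nonidentity elements of these groups fix at most a third of the points. If $\tau$ is a $3$-cycle, then $\rho_\tau$ fixes at least half of the points. Hence $G\ge\Alt([N])$.

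\medskip
\textsf{Case 2.} $k=4$ and $n$ is not a power of $2$.

\smallskip
Here $G$ is $2$-transitive and contains $\Sh(V,n)$, where $V$ is the Klein four-group in $\Alt([4])$. By the theorem on cascading shuffle groups \cite[Theorem 1.9 of the arXiv version]{AMP}, the subgroup $\Sh(V,n)$ of $W$ is $C_2^5\rtimes\Sym(5)$ for $n=3$, is $C_2^{11}\rtimes M_{12}$ for $n=6$, and contains $W'$ otherwise. In each case it meets the base group $C_2^{2n}$ of $W$ in a subgroup of index at most $2$. So $G$ has a nonidentity element that moves at most four points. By a theorem of Jordan \cite[Section 3.3]{DM}, a primitive group of degree greater than $8$ with such an element contains the alternating group.

\medskip
\textsf{Case 3.} $k=4$ and $N=2^m$, where $m\ge3$ is odd.

\smallskip
We use the binary coordinates of \cite{CHMW} to identify $[N]$ with $\mathbb F_2^m$. The shuffle $\sigma$ rotates the coordinates by two places, so it generates all rotations. The pile group acts on two adjacent coordinates as $\mathbb F_2^2\rtimes C_3$. Thus $G\le\AGL(m,2)$, and $G$ contains all translations. For any three consecutive basis vectors $e_1,e_2,e_3$, it also contains the linear maps
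\[
a\colon e_1\mapsto e_2\mapsto e_1+e_2,\qquad b\colon e_2\mapsto e_3\mapsto e_2+e_3,
\]
each fixing the remaining basis vectors. The group $\langle a,b\rangle$ is transitive on the seven nonzero vectors of $\langle e_1,e_2,e_3\rangle$, the element $a$ has order $3$, and $ab$ has order $4$. So $\langle a,b\rangle$ is a subgroup of the simple group $\GL(3,2)$ of order divisible by $84$, and hence is the whole of it. These copies of $\GL(3,2)$ contain the elementary transvections on adjacent coordinates, which generate $\GL(m,2)$. Therefore $G=\AGL(m,2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} C. Amarra, L. Morgan and C. E. Praeger, Generalised shuffle groups, \emph{Israel J. Math.} 244 (2021), 807--856; arXiv:1908.05128.

\bibitem{Babai} L. Babai, On the order of uniprimitive permutation groups, \emph{Ann. of Math.} 113 (1981), 553--568.

\bibitem{Cameron} P. J. Cameron, \emph{Permutation Groups}, Cambridge University Press, 1999.

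\bibitem{CHMW} A. Cohen, A. Harmse, K. E. Morrison and S. Wright, Perfect shuffles and affine groups, manuscript, 2005.

\bibitem{DGK} P. Diaconis, R. L. Graham and W. M. Kantor, The mathematics of perfect shuffles, \emph{Adv. in Appl. Math.} 4 (1983), 175--196.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{Maroti} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002), 631--640.

\bibitem{Marsh} B. Marsh, Cyclic shuffle groups: universal two-transitivity and complete classification, arXiv:2608.12526.

\bibitem{MM} S. Medvedoff and K. Morrison, Groups of perfect shuffles, \emph{Math. Mag.} 60 (1987), 3--14.

\bibitem{XZZZ} B. Xia, J. Zhang, Z. Zhang and W. Zhu, A complete classification of shuffle groups, \emph{Forum Math. Sigma} 12 (2024); arXiv:2304.01037.

\bibitem{Z} J. Zhang, The last patch for classifying shuffle groups, arXiv:2307.15012.

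\end{thebibliography}

\end{document}
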